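\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide,hyperref}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal rates for specified homogenization\\ with and without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a coercive Hamilton-Jacobi equation on the real line whose Hamiltonian is periodic in time, and periodic in space except for a defect near the origin. Under convexity or quasi-convexity assumptions, Galise, Imbert and Monneau proved that the rescaled solution converges to a flux-limited solution. We determine the rate of this convergence. For a compactly supported defect, the error is $O(\eps)$ if the Hamiltonian is convex away from the defect, and $O(\eps^{1/2})$ in their quasi-convex setting. With no convexity at all, the error is $O(\eps^{1/3})$ for time-independent Hamiltonians and $O(\eps^{1/4})$ for time-periodic ones. We show that the exponents $1$, $1/2$ and $1/3$ are optimal. In particular, a single defect can lower the exponent $1/2$ of one-dimensional periodic homogenization. Defects with arbitrary decay at infinity are also covered.
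\end{abstract}

\noindent\textbf{Keywords:} specified homogenization, junction condition, flux-limited solution, rate of convergence, non-convex Hamiltonian.

\section{Introduction}

\subsection{Setting of the general problem}

We study how fast the viscosity solution $u^\eps$ of
\begin{equation}\label{eq:eps}
u^\eps_t+H\Big(\frac t\eps,\frac x\eps,u^\eps_x\Big)=0\quad\text{in }Q=(0,+\infty)\times\R,\qquad u^\eps(0,\cdot)=u_0,
\end{equation}
converges as $\eps\to0$. The datum $u_0$ is Lipschitz continuous. The following assumptions are in force throughout; the labels are those of Galise, Imbert and Monneau \cite{gim}.
\begin{itemize}
\item[\textbf{(A0)}] (Continuity) $H$ is continuous on $\R^3$.
\item[\textbf{(A1)}] (Periodicity in time) $H(t+1,x,p)=H(t,x,p)$.
\item[\textbf{(A2)}] (Modulus in time) For some modulus of continuity $\omega$,
\[H(t,x,p)-H(s,x,p)\le\omega\big(|t-s|(1+H(s,x,p)_+)\big).\]
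\item[\textbf{(A3)}] (Coercivity) $H(t,x,p)\to+\infty$ as $|p|\to+\infty$, uniformly in $(t,x)$.
\item[\textbf{(A5)}] (Behaviour at infinity) There are $H_L$ and $H_R$, $\Z^2$-periodic in $(t,x)$, such that
\[\theta(\rho):=\max\Big(\sup_{t,p,\,x\le-\rho}|H-H_L|,\ \sup_{t,p,\,x\ge\rho}|H-H_R|\Big)\to0\quad\text{as }\rho\to+\infty.\]
\end{itemize}
We never use Assumption (A4) of \cite{gim}, the quasi-convexity of $H$ itself for large $|x|$. Each result below requires one of the following conditions, in which $\alpha=L,R$.
\begin{itemize}
\item[\textbf{(B-i)}] (Quasi-convexity) $H_\alpha$ is independent of $t$, non-increasing for $p\le p^0_\alpha$ and non-decreasing for $p\ge p_\alpha^0$, where $p^0_\alpha$ is independent of $x$.
\item[\textbf{(B-ii)}] (Convexity) $H_\alpha$ is convex in $p$.
\item[\textbf{(L)}] (Lipschitz continuity) $|H(t,x,p)-H(t,x,q)|\le\Lambda|p-q|$ for some $\Lambda\ge1$.
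\end{itemize}

\subsection{Main results}

\subsubsection*{The effective problem}

We call $w$ a sub-solution \emph{at level $\lambda$} if $w_t+H(t,x,w_x)\le\lambda$ in the viscosity sense, and likewise for super-solutions and for other Hamiltonians. The word \emph{periodic}, used alone, means $1$-periodic in time. Let $\bar H_\alpha$ be the effective Hamiltonian of $H_\alpha$. The limit problems have the form
\begin{equation}\label{eq:eff}
\begin{cases}
u_t+\bar H_L(u_x)=0,&t>0,\ x<0,\\
u_t+\bar H_R(u_x)=0,&t>0,\ x>0,\\
u_t+F(u_x(t,0^-),u_x(t,0^+))=0,&t>0,\ x=0,
\end{cases}\qquad u(0,\cdot)=u_0 .
\end{equation}
As in \cite{im}, test functions are continuous, and $C^1$ on each closed half-plane. At a contact point on $x=0$, the inequality involving $F$ is required.

Under (B-i) or (B-ii), the functions $\bar H_\alpha$ are quasi-convex \cite{gim}. Let $\bar H_\alpha^-$ and $\bar H_\alpha^+$ be their non-increasing and non-decreasing parts, and set
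\begin{gather*}
\bar A=\inf\{\lambda:\text{there is a periodic sub-solution at level $\lambda$ in }\R^2\},\\
F_{\bar A}(p_L,p_R)=\max\big(\bar A,\bar H_L^+(p_L),\bar H_R^-(p_R)\big).
\end{gather*}
The main theorem of \cite{gim} states that, if (A4) also holds, then $u^\eps$ converges locally uniformly to the solution of \eqref{eq:eff} with $F=F_{\bar A}$. No rate is given there.

\subsubsection*{The error estimate}

In the next two theorems, $C$ depends only on $H$ and on the Lipschitz constant of $u_0$. The estimates hold for all $\eps>0$, $\rho\ge1$, $t\ge0$ and $x\in\R$.

\begin{theorem}[Rates towards the flux-limited solution]\label{thm:fl}
Let $u^0$ be the solution of \eqref{eq:eff} with $F=F_{\bar A}$.
\begin{enumerate}[\upshape i)]
\item {\upshape(Convex case)} Under {\upshape(B-ii)},
\[|u^\eps-u^0|(t,x)\le C\eps\rho+2t\,\theta(\rho).\]
\item {\upshape(Quasi-convex case)} Under {\upshape(B-i)}, if $H_L$ and $H_R$ are locally Lipschitz continuous in $p$, uniformly in $x$, then
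\[|u^\eps-u^0|(t,x)\le C\big(\eps\rho+\sqrt{\eps\rho t}\,\big)+2t\,\theta(\rho).\]
\end{enumerate}
\end{theorem}

\begin{remark}
No convexity is required inside the defect. If the defect is compactly supported, i) gives $|u^\eps-u^0|\le C\eps$ for all times. If $\theta(\rho)\le\rho^{-\beta}$, the rates on bounded time intervals are $\eps^{\beta/(\beta+1)}$ and $\eps^{\beta/(2\beta+1)}$.
\end{remark}

\subsubsection*{Extension: non-convex Hamiltonians}

Without convexity, a single number no longer describes the junction. For $p=(p_L,p_R)$, let $\Gamma_p(x)=p_Lx$ for $x\le0$ and $\Gamma_p(x)=p_Rx$ for $x\ge0$. We define
\[\bar F(p)=\inf\{\lambda:\text{there is a periodic sub-solution $w$ at level $\lambda$ in $\R^2$ with }\sup(w-\Gamma_p)<+\infty\}.\]
This function is finite, non-decreasing in $p_L$ and non-increasing in $p_R$. Under (L) it is Lipschitz continuous, since subtracting $\gamma|x|$ from $w$ raises its level by at most $\Lambda\gamma$.

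\begin{theorem}[Rates without convexity]\label{thm:nc}
Assume {\upshape(L)}. Then $u^\eps$ converges to a Lipschitz continuous solution $u^0$ of \eqref{eq:eff} with $F=\bar F$, and
\[|u^\eps-u^0|(t,x)\le C\big(\eps\rho+(\eps\rho)^{1/3}t^{2/3}+\eps^{1/4}t^{3/4}\big)+2t\,\theta(\rho).\]
If $H$ does not depend on $t$, the term $\eps^{1/4}t^{3/4}$ can be omitted.
\end{theorem}

\begin{remark}
Uniqueness for \eqref{eq:eff} with a continuous monotone $F$ is known \cite{ls,fm}. The proof does not use it.
\end{remark}

\subsubsection*{Optimality}

\begin{theorem}[The exponents $1$, $1/2$ and $1/3$ are optimal]\label{thm:opt}
Let $\varpi$ be any positive function with $\varpi(\eps)\to0$ as $\eps\to0$.
\begin{enumerate}[\upshape i)]
\item Let $H=(|p|-1)_+-V(x)$ and $u_0=0$, where $V\not\equiv0$ is continuous and even, and is non-increasing on $[0,+\infty)$ with limit $0$. There is $c>0$ such that, for $\eps\le1$,
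\[(u^\eps-u^0)(1,0)\ge c\inf_{\rho\ge1}\big(\eps\rho+\theta(\rho)\big).\]
\item There is $H=H_L=H_R$ satisfying {\upshape(B-i)} and {\upshape(L)} such that, for $u_0=x_+$ and along a sequence $\eps\to0$,
\[(u^\eps-u^0)(1,1)\ge\varpi(\eps)\,\eps^{1/2}.\]
\item There is a time-independent $H$ satisfying {\upshape(L)}, with $\theta(1)=0$, such that along a sequence $\eps\to0$, and for $1$-Lipschitz data depending on $\eps$,
\[(u^\eps-u^0)(1,0)\ge\varpi(\eps)\,\eps^{1/3}.\]
\end{enumerate}
\end{theorem}

\subsection{Related results}

Besides \cite{gim}, effective conditions created by a defect have been derived by Achdou and Tchou \cite{at}, by Achdou and Le Bris \cite{al} and, in random media, by Forcadel, Fayad and Ibrahim \cite{ffi}. These works are concerned with identifying the limit. Han, Jing, Mitake and Tran \cite{hjmt} give estimates for convex equations in perforated domains with missing holes. We do not know of an earlier error estimate for the problem of \cite{gim}.

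Much more is known without a defect. Capuzzo-Dolcetta and Ishii \cite{cdi} obtained the rate $\eps^{1/3}$ for general periodic Hamiltonians. In the convex case, the optimal rate $\eps$ is due to Tran and Yu \cite{ty}, and to Nguyen-Tien \cite{nt} for space-time periodic Hamiltonians with power growth. For non-convex $H(x,p)$ in one dimension, the rate $\eps^{1/2}$ and its sharpness were established recently; see \cite[Section~1.1]{lwz} and the reference [JSTY] there. Theorem~\ref{thm:opt}~ii) only adds that this exponent is already reached under (B-i). Theorem~\ref{thm:opt}~iii) shows that it does not survive a defect.

On junctions, error estimates are available for finite difference and viscous approximations; see Guerand and Koumaiha \cite{gk} and Morfe \cite{morfe}.

We borrow several ideas. The use of Aubry-Mather curves to obtain the rate $\eps$ in low dimension comes from Mitake, Tran and Yu \cite{mty}. Ordered families of correctors are familiar for scalar conservation laws; see Dalibard \cite{dal}. A flat zone is inserted into a sub-solution in \cite{gim}, in the study of traffic lights. The reduction of a junction problem to a stationary one by doubling the time variable is due to Lions and Souganidis \cite{ls}. To reach the exponent $1/3$, we adapt the penalization in time to each level, and we control its total size by Banach's indicatrix theorem.

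\subsection{Further extensions}

For time-periodic non-convex Hamiltonians we do not determine the optimal exponent. Our results place it between $1/4$ and $1/3$. The dependence on the tail $\theta$ is shown to be optimal only in the convex case.

\subsection{Organization of the article}

Section~\ref{sec:fl} derives Theorem~\ref{thm:fl} from two propositions. The first concerns the periodic equations and is proved in Section~\ref{sec:bulk}. The second concerns the flux limiter and is proved in Section~\ref{sec:lim}. Theorems~\ref{thm:nc} and \ref{thm:opt} are proved in Sections~\ref{sec:nc} and \ref{sec:opt}. Two technical lemmas are left to the Appendix.

\paragraph{Notation.} A function $f$ of $X=(t,x)$ is \emph{$K$-regular} if $|f(X)-f(Y)|\le K(1+|X-Y|)$. Sub-solutions are upper semi-continuous, super-solutions are lower semi-continuous, and the level is $0$ unless specified. The median of three numbers is denoted by $\med$. Constants $C$ may depend on $H$ and on bounds for slopes, levels and regularity constants. They never depend on time or on the parameters $\rho,\delta,\sigma,\eta$.

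\section{Proof of the error estimate}\label{sec:fl}

\subsection{Barriers and reductions}

We use four standard facts.
\begin{itemize}
\item[\textbf{(S1)}] The comparison principle holds between the solution of \eqref{eq:eps} and regular sub- or super-solutions.
\item[\textbf{(S2)}] Assume (L). If $f$ is a sub-solution at level $a(t,x)$ and $g$ a super-solution at level $b(t,x)$, with $a,b$ continuous, then $z=f-g$ satisfies $z_t-\Lambda|z_x|\le a-b$. If $f$ or $g$ is Lipschitz continuous in $x$ and the test functions have bounded gradients, a local Lipschitz constant of $H$ suffices.
\item[\textbf{(S3)}] Where $H$ is convex in $p$, Lipschitz functions satisfying the inequality almost everywhere are sub-solutions. Moreover, a continuous sub-solution is locally a uniform limit of smooth sub-solutions at levels tending to $0$ \cite[Section~3]{gim}. Hence the minimum of two continuous sub-solutions is a sub-solution.
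\item[\textbf{(S4)}] Let the $\bar H_\alpha$ be quasi-convex and $A\ge\max_\alpha\min\bar H_\alpha$. Then \eqref{eq:eff} with $F=F_A$ has a solution, and comparison holds for functions of at most linear growth. A continuous sub-solution in $\{x\neq0\}$ is a sub-solution at $x=0$ if and only if $u(t,0)+At$ is non-increasing \cite{im}.
\end{itemize}
Facts (S1) and (S2) follow from the usual doubling of variables. One removes the penalization in space first, using (A3), and then the one in time, using (A2).

\begin{lemma}[Regularity at large scales]\label{lem:reg}
For $\eps=1$, the solution of \eqref{eq:eps} is $K$-regular. It is $K$-Lipschitz if $H$ is independent of $t$. Here $K$ depends only on the Lipschitz constant of $u_0$ and on the local bounds and coercivity of $H$. Likewise, a periodic sub-solution in $\R^2$ is regular, with a constant depending on its level.
\end{lemma}

The proof is in the Appendix. We now make two reductions, valid for Theorems~\ref{thm:fl} and \ref{thm:nc}.

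First, the scaling $u\mapsto\eps^{-1}u(\eps t,\eps x)$ preserves \eqref{eq:eff} and the Lipschitz constant of the datum. We may therefore take $\eps=1$.

Second, fix $\rho$ with $\theta(\rho)<+\infty$. Replace $H$ by the Hamiltonian equal to $H$ for $|x|\le\rho$, equal to $H_\alpha$ for $|x|\ge\rho+1$, and interpolated linearly in between. It satisfies our assumptions, with local bounds and coercivity uniform in $\rho$. This changes $\bar A$ and $\bar F$ by at most $\theta(\rho)$. It changes each of the two solutions being compared by at most $t\theta(\rho)$, which accounts for the term $2t\theta(\rho)$. After renaming $\rho$, we assume until the end of Section~\ref{sec:nc} that
\begin{equation}\label{eq:compact}
H=H_R\ \text{ for }x\ge\rho,\qquad H=H_L\ \text{ for }x\le-\rho,\qquad \rho\text{ a positive integer}.
\end{equation}

For Theorem~\ref{thm:fl} we also normalize the slopes. Let $p_\alpha^0$ minimize $\bar H_\alpha$; under (B-i), the point $p^0_\alpha$ of that assumption does so, by Lemma~\ref{lem:flat} below. Take $\Pi\in C^1$ with $\Pi'=p^0_R$ for $x\ge1$ and $\Pi'=p^0_L$ for $x\le-1$. Subtract $\Pi$ from $u^1$ and $\Gamma_{p^0}$ from $u^0$. This changes the error by $O(1)$ and allows us to assume
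\[m_\alpha:=\min\bar H_\alpha=\bar H_\alpha(0).\]

\begin{lemma}[Flat extension]\label{lem:flat}
Let $G(x,p)$ be continuous, non-increasing for $p\le0$ and non-decreasing for $p\ge0$. Suppose $G(x_0,0)=\max_xG(x,0)=m$. Let $f$ be a continuous sub-solution for $G$ near the line $x=x_0$. Then $f(t,x_0)+mt$ is non-increasing. Replacing $f$ by $f(t,x_0)$ on either side of $x_0$ again gives a sub-solution.
\end{lemma}

This is also proved in the Appendix. Under (B-i), constants are sub-solutions for $H_\alpha$ at level $\max_xH_\alpha(x,0)$. The lemma, applied to correctors, shows that $\bar H_\alpha$ is nowhere smaller than this number. Hence $m_\alpha=\max_xH_\alpha(x,0)$. We fix points $x_R\in[\rho+1,\rho+2)$ and $x_L\in(-\rho-2,-\rho-1]$ where these maxima are attained.

\subsection{Gluing sub-solutions}

The proof uses only sub-solutions. The first proposition transfers them between the equations
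\begin{equation}\label{eq:two}
f_t+H_\alpha(t,x,f_x)=0\qquad\text{and}\qquad f_t+\bar H_\alpha(f_x)=0.
\end{equation}

\begin{proposition}[Transfer of sub-solutions]\label{prop:transfer}
Let $f$ be a continuous $K$-regular sub-solution of one of the equations \eqref{eq:two} in $(0,+\infty)\times J$.
\begin{enumerate}[\upshape i)]
\item Assume {\upshape(B-ii)} and let $J$ be an open half-line. For every $\sigma>0$, the other equation has a continuous sub-solution $f^*$ at level $\sigma$ with $|f^*-f|\le C$. Moreover $f(t,x)\le f(s,x)-m_\alpha(t-s)+C$ for $t\ge s$.
\item Make the assumptions of Theorem~\ref{thm:fl}~{\upshape ii)} and let $J=\R$. For every $\delta\ge C$, the other equation has a continuous sub-solution $f^*$ at level $C/\delta$ with
\[|f^*(t,x)-f(t,x)|\le C+\sup_{|y-x|\le C\delta}|f(t,y)-f(t,x)|.\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Quantitative flux limiter]\label{prop:lim}
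Under the assumptions of Theorem~\ref{thm:fl}, we have $\bar A\ge\max(m_L,m_R)$ and the following properties.
\begin{enumerate}[\upshape i)]
\item For $t\ge s$, $u^1(t,0)\le u^1(s,0)-\bar A(t-s)+C\rho$.
\item For every $\sigma>0$ there is a continuous sub-solution $w$ in $Q$ at level $\bar A+\sigma$ with $|w|\le C\rho$. Under {\upshape(B-i)} we can take $\sigma=0$. In that case $w$ is independent of $x$ on each half-line of $\{|x|\ge\rho+2\}$, and $w_t\le\bar A-m_\alpha$ there.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fl}]
By comparison and coercivity, $u^0$ is Lipschitz continuous, uniformly in $\rho$.

\medskip\noindent\textbf{Step 1: sub-solutions near the junction.}
We treat two situations together. In the first,
\[f=u^0,\qquad I(t,x)=u^0(t,0)+w(t,x),\]
and the \emph{target problem} is \eqref{eq:eps}. In the second,
\[f=u^1,\qquad I(t,x)=\min_{0\le s\le t}\big(u^1(s,0)-\bar A(t-s)\big),\]
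and the target problem is \eqref{eq:eff}. In both, (S4) and Proposition~\ref{prop:lim} show that $I$ is a continuous sub-solution of the target problem, at level $\sigma$ or $0$, and that
\[|I(t,x)-f(t,0)|\le C\rho\quad\text{in }Q.\]
Suppose that we can find a sub-solution $\Psi$ of the target problem at level $\eta$ with $|\Psi-f|\le E$. By comparison, $f$ then exceeds the solution of the target problem by at most $2E+\eta t$. The two situations give the two halves of the estimate.

\medskip\noindent\textbf{Step 2: the convex case.}
Let $f^*$ be given by Proposition~\ref{prop:transfer}~i) on each half-line of $\{|x|>\rho\}$. Choose $b=C\rho$ such that $|I-f^*|<b$ for $\rho<|x|<\rho+1$. Set
\[\Psi=I\ \text{ for }|x|<\rho+1,\qquad\Psi=\med(f^*-b,\,I,\,f^*+b)\ \text{ for }|x|>\rho.\]
The two formulas agree on the overlap. By (S3), $\Psi$ is a sub-solution at level $\sigma$, and $|\Psi-f|\le C\rho$. Letting $\sigma\to0$ proves i).

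\medskip\noindent\textbf{Step 3: the quasi-convex case.}
Let $\delta\ge C\rho$ and let $\ell$ be an integer. By Lemma~\ref{lem:flat},
\[f_R(t,x)=f\big(t,\max(x-\ell,x_R)\big)\]
is a sub-solution in all of $Q$ of the equation \eqref{eq:two} that $f$ solves for $x>\rho$. It is independent of $x$ for $x\le\ell$. Apply Proposition~\ref{prop:transfer}~ii), with $\ell$ comparable to a large multiple of $\delta$. We obtain a sub-solution $f_R^*$ of the other equation at level $C/\delta$ such that
\[|f_R^*-f|\le C\delta\ \text{ for }x\ge0,\qquad|f_R^*-I|<b:=C\rho\ \text{ for }0\le x\le3\delta.\]
Define $f_L^*$ symmetrically.

For $|x|\ge\rho+2$, the function $I$ is locally independent of $x$ and satisfies $I_t\le-m_\alpha$. Since $H_\alpha$ and $\bar H_\alpha$ are locally Lipschitz continuous in $p$,
\[I'=I-\frac{2b}{\delta}(|x|-\delta)_+\]
is a sub-solution of the target problem at level $C\rho/\delta$. We have $I'>f_\alpha^*-b$ at $|x|=\delta$ and $I'<f^*_\alpha-b$ at $|x|=2\delta$. Therefore
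\[\Psi=\begin{cases}I'&\text{for }|x|\le\delta,\\ \max(I',f_\alpha^*-b)&\text{for }\delta\le|x|\le2\delta,\\ f_\alpha^*-b&\text{for }|x|\ge2\delta\end{cases}\]
is a sub-solution at level $C\rho/\delta$, and $|\Psi-f|\le C\delta$. The error at time $t$ is thus at most $C(\delta+\rho t/\delta)$. The choice $\delta=C\rho+\sqrt{\rho t}$ proves ii).
\end{proof}

\section{Correctors far from the junction}\label{sec:bulk}

\subsection{Lipschitz dependence on the slope}

\begin{lemma}[Approximate correctors]\label{lem:cor}
For $|p|\le P$ and $\sigma>0$ there are continuous $\Z^2$-periodic functions $v(\cdot\,;p)$, with $|v|\le C$, such that $px+v(t,x;p)$ is a sub-solution for $H_\alpha$ at level $\bar H_\alpha(p)+\sigma$ and a super-solution at level $\bar H_\alpha(p)-\sigma$. Under {\upshape(L)} they can be chosen so that
\begin{equation}\label{eq:lipcor}
|v(\cdot\,;p)-v(\cdot\,;q)|\le(1+2\Lambda)|p-q|.
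\end{equation}
This also holds under the assumptions of Theorem~\ref{thm:fl}~{\upshape ii)}, with $\Lambda$ depending on $P$.
\end{lemma}

\begin{proof}
Let $v_p$ be the $\Z^2$-periodic solution of $\kappa v+v_t+H_\alpha(t,x,p+v_x)=0$. By comparison it is continuous and $|\kappa v_p|\le C$. By Lemma~\ref{lem:reg} its oscillation is at most $C$, and hence $|\kappa v_p+\bar H_\alpha(p)|\le C\kappa$. We take $v(\cdot\,;p)=v_p-v_p(0,0)$ with $\kappa$ small.

Let $p<q$, $\zeta=v_q-v_p$ and $z=\zeta+(q-p)x$. By (S2),
\begin{equation}\label{eq:z}
z_t-\Lambda|z_x|\le-\kappa\zeta\le z_t+\Lambda|z_x|.
\end{equation}
If $H_\alpha$ is independent of $t$, the $v_p$ are uniformly Lipschitz continuous, so a local constant $\Lambda$ suffices here.

We claim that $z$ is non-decreasing in $x$. Otherwise $z(t,x)-z(s,y)-(t-s)^2/\nu$ has a positive maximum over $\{x\le y\}$. For small $\nu$ it is attained with $x<y$. Then \eqref{eq:z} gives $\zeta(t,x)\le\zeta(s,y)$, so that $z(t,x)<z(s,y)$, a contradiction.

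By periodicity, the oscillation of $\zeta(t,\cdot)$ is therefore at most $q-p$. At a minimum point of $\zeta$, \eqref{eq:z} gives $-\kappa\min\zeta\le\Lambda(q-p)$. Thus $M(t)=\max_x\zeta(t,x)$ satisfies $M'\le2\Lambda(q-p)$. Since $M$ is periodic, its oscillation is at most $2\Lambda(q-p)$, and \eqref{eq:lipcor} follows.
\end{proof}

The next lemma is needed only in Section~\ref{sec:nc}. We set $C_*=\Lambda(1+2\Lambda)$.

\begin{lemma}[Curved barriers]\label{lem:bar}
Assume {\upshape(L)}. Let $f$ be periodic on $\R\times[x_1,x_2]$, and let $\phi\in C^{1,1}([x_1,x_2])$ with $|\phi'|\le P$. Suppose that $f$ is a sub-solution for $H_\alpha$ at level $\lambda$ in the interior, and that $\bar H_\alpha(\phi')>\lambda+C_*\|\phi''\|_\infty$. Then
\[f-\phi\le C+\sup_{\R\times\{x_1,x_2\}}(f-\phi).\]
The symmetric lower bound holds for super-solutions if $\bar H_\alpha(\phi')<\lambda-C_*\|\phi''\|_\infty$.
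\end{lemma}

\begin{proof}
Suppose that $f-\phi-v(t,x;\phi'(x))$ has an interior maximum at $(t_0,x_0)$, and let $p=\phi'(x_0)$. By \eqref{eq:lipcor}, the function
\[f-\phi-v(t,x;p)-(1+2\Lambda)\|\phi''\|_\infty|x-x_0|\]
has a maximum at the same point. After smoothing the corner, (S2) gives $\bar H_\alpha(p)\le\lambda+\sigma+C_*\|\phi''\|_\infty$. This is false for small $\sigma$, so the maximum is on the boundary.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

\begin{proof}[Proof of {\upshape ii)}]
Take $P=2K+2$ and $\sigma=1/\delta$ in Lemma~\ref{lem:cor}. For $\delta\ge C$, the maxima below are attained only for $|p|<P$, as one sees by comparing with $p=0$. The bound on $|f^*-f|$ is clear from the formulas.

\medskip\noindent\textbf{Step 1: from $H_\alpha$ to $\bar H_\alpha$.} Set
\[f^*(t,y)=\max_{|p|\le P}\Big\{f(t,y+\delta p)-\tfrac\delta2p^2-v(t,y+\delta p;p)\Big\}.\]
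Let $\varphi$ touch $f^*$ from above at $(t_0,y_0)$. Let $p_0$ be a maximizer and $x_0=y_0+\delta p_0$. Varying $p$ with $y+\delta p=x_0$ fixed and using \eqref{eq:lipcor}, we get $|\varphi_y-p_0|\le C/\delta$. Fixing $p=p_0$, we see that $f-v(\cdot\,;p_0)-\varphi(t,x-\delta p_0)$ has a local maximum at $(t_0,x_0)$. By (S2),
\[\varphi_t+\bar H_\alpha(p_0)\le\sigma+\Lambda|\varphi_y-p_0|.\]
Since $\bar H_\alpha$ is locally Lipschitz continuous, $\varphi_t+\bar H_\alpha(\varphi_y)\le C/\delta$.

\medskip\noindent\textbf{Step 2: from $\bar H_\alpha$ to $H_\alpha$.} Set
\[f^*(t,x)=\max_{|p|\le P}\Big\{f(t,x+\delta p)-\tfrac\delta2p^2+v(t,x;p)\Big\}.\]
Let $\varphi$ touch $f^*$ strictly from above at some point. With $(t,x)$ near this point, maximize
\[f(s,y)-\tfrac\delta2p^2+v(t,x;p)-\varphi(t,x)-\frac{(s-t)^2+(y-x-\delta p)^2}{2\nu}\]
in all five variables. At the maximum, let $\xi_0=(s-t)/\nu$ and $\xi_1=(y-x-\delta p)/\nu$. Variations in $(s,y)$, in $p$ and in $(t,x)$ give respectively
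\[\xi_0+\bar H_\alpha(\xi_1)\le0,\qquad|\xi_1-p|\le\frac C\delta,\qquad\varphi_t-\xi_0+H_\alpha(t,x,p+\varphi_x-\xi_1)\le\bar H_\alpha(p)+\sigma.\]
The last slope is bounded, because $v$ is Lipschitz continuous in $x$. Hence $\varphi_t+H_\alpha(t,x,\varphi_x)\le C/\delta$, and we let $\nu\to0$.
\end{proof}

For the convex case we use the following form of Aubry-Mather theory \cite{mather,e,cis}. Let $G$ be smooth, $\Z^2$-periodic in $(t,x)$ and superlinear, with $G_{pp}>0$ and a complete Hamiltonian flow. Let $\mathcal L$ be its Lagrangian. Then $\bar G$ is $C^1$, and for each $p$ there are a periodic corrector $v$ and a curve $\gamma:\R\to\R$ such that, with $W=px-\bar G(p)t+v$,
\begin{equation}\label{eq:am}
\begin{gathered}
W(t,\gamma(t))-W(s,\gamma(s))=\int_s^t\mathcal L(r,\gamma,\dot\gamma)\,dr\quad(s\le t),\\
|\gamma(k)-\gamma(0)-k\bar G'(p)|\le1\quad(k\in\Z).
\end{gathered}
\end{equation}
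One takes for $\gamma$ an orbit of the Mather set. By the graph theorem, such orbits and their integer translates do not cross, which gives the second property.

\begin{proof}[Proof of {\upshape i)}]
By symmetry we may assume that $J$ is unbounded to the right.

\medskip\noindent\textbf{Step 1: increments of sub-solutions.} We claim that, for $t\ge s$ and $x,y\in J$,
\begin{equation}\label{eq:incr}
f(t,x)-f(s,y)\le\max_{|p|\le K}\big\{p(x-y)-\bar H_\alpha(p)(t-s)\big\}+C.
\end{equation}
The case $x=y$ is the last assertion of i). It suffices to treat sub-solutions for $H_\alpha$, since $\bar H_\alpha$ is itself a convex periodic Hamiltonian.

Suppose first that $f$ is smooth and that $H_\alpha=G$ is as above. Let $p$ be a maximizer in \eqref{eq:incr}, and write $x-y=\bar G'(p)(t-s)+\xi$. Optimality of $p$ gives $K|\xi|=p\xi$. Consider the segment joining $(s,y+\xi_+)$ to $(t,x+(-\xi)_+)$. It has velocity $\bar G'(p)$ and lies in the half-plane.

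The oscillation of $v$ is bounded by Lemma~\ref{lem:reg}, and $|\bar G'(p)|\le C$ by convexity. Hence \eqref{eq:am} bounds the action of $\gamma$ on each interval $[k,k+1]$. Since $\mathcal L\ge|\dot\gamma|-C$, its length there is bounded too. After an integer translation in space, $\gamma$ therefore lies to the right of the segment and within distance $C$ of it. Integrating the inequality for $f$ along $\gamma$, we find
\[f(t,\gamma(t))-f(s,\gamma(s))\le\int_s^t\mathcal L\,dr\le\big(p\bar G'(p)-\bar G(p)\big)(t-s)+C.\]
Moving the end points to $x$ and $y$ costs at most $K|\xi|+C=p\xi+C$. This proves \eqref{eq:incr}, with $C$ depending only on $K$ and on the local bounds and coercivity of $G$.

In general, mollify $\inf_q(H_\alpha(t,x,q)+n|p-q|)$ in all variables and add $p^2/n$. This gives admissible Hamiltonians $G_n\to H_\alpha$, locally uniformly, with uniform local bounds and coercivity. In particular $\bar G_n\to\bar H_\alpha$ locally uniformly. For fixed end points, the argument above takes place in a fixed compact set. By (S3), $f$ is approximated there by smooth functions, each of which is a sub-solution for $G_n$ at an arbitrarily small level when $n$ is large. So \eqref{eq:incr} passes to the limit.

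\medskip\noindent\textbf{Step 2: construction of $f^*$.} Let $K'=K+\max_{|p|\le K}|\bar H_\alpha|$ and
\[\mathcal C=\{(-\lambda,p):|p|\le K,\ \bar H_\alpha(p)\le\lambda\le K'\}.\]
For all $X,Y$ in the half-plane,
\[f(X)\le f(Y)+\max_{\xi\in\mathcal C}\xi\cdot(X-Y)+C.\]
This is \eqref{eq:incr} when $X$ is later than $Y$, and it follows from regularity otherwise. Define
\[f^*(X)=\inf_Y\ \sup_{\xi=(-\lambda,p)\in\mathcal C}\big\{f(Y)+\xi\cdot(X-Y)+\tilde v(X;p)\big\}.\]
If the other equation is the effective one, we take $\tilde v=0$. Otherwise we take Lipschitz functions $\tilde v$, with $|\tilde v|\le C$, such that $px+\tilde v$ is a sub-solution at level $\bar H_\alpha(p)+\sigma$. They exist by Lemma~\ref{lem:cor} and (S3), and by compactness finitely many suffice. The functions in braces are equi-Lipschitz sub-solutions at level $\sigma$. By (S3) and stability, $f^*$ is such a sub-solution too. Finally, $|f^*-f|\le C$: use $Y=X$ for the upper bound and the preceding inequality for the lower one.
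\end{proof}

\section{The effective flux limiter}\label{sec:lim}

\begin{lemma}[Flattening a solution]\label{lem:flatten}
Make the assumptions of Theorem~\ref{thm:fl}, and let $V$ solve \eqref{eq:eps} with $\eps=1$ and a Lipschitz datum. Then
\begin{equation}\label{eq:m}
V(t,0)\le V(s,0)-m_\alpha(t-s)+C\rho\qquad(t\ge s).
\end{equation}
Moreover, for every $\sigma>0$ there is a continuous sub-solution $V^\flat$ at level $\sigma$ such that $|V^\flat(t,x)-V(t,0)|\le C\rho$ in $Q$.
\end{lemma}

\begin{proof}
Under (B-i), both assertions follow from Lemma~\ref{lem:flat}, with $\sigma=0$ and
\[V^\flat(t,x)=V\big(t,\med(x_L,x,x_R)\big).\]
Under (B-ii), \eqref{eq:m} follows from Proposition~\ref{prop:transfer}~i). Hence
\[W_\alpha(t,x)=\min_{0\le s\le t}\big(V(s,0)-m_\alpha(t-s)\big)+v(t,x;0)\]
is a sub-solution for $H_\alpha$ at level $\sigma$, within $C\rho$ of $V(t,0)$. Take $b=C\rho$ large. Set $V^\flat=V$ for $|x|<\rho+1$ and $V^\flat=\med(W_\alpha-b,V,W_\alpha+b)$ for $|x|>\rho$, and use (S3).
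\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lim}]
Let $Y$ be the solution with zero datum, and $a(t)=Y(t,0)$. Let $V$ be as in Lemma~\ref{lem:flatten} and let $s$ be an integer. Compare $V^\flat(s+\cdot,\cdot)$ with $Y+V(s,0)+C\rho$ and let $\sigma\to0$. This gives
\begin{equation}\label{eq:sub}
V(s+t,0)\le V(s,0)+a(t)+C\rho,
\end{equation}
and regularity extends the inequality to all $s\ge0$. With $V=Y$ we get $a(s+t)\le a(s)+a(t)+C\rho$.

Comparing $Y^\flat-C\rho$ with $Y$ gives $Y(s,x)\ge a(s)-C\rho$ for all $x$. A second comparison, from time $s$, gives $a(s+t)\ge a(s)+a(t)-C\rho$. By Fekete's lemma there is $A\in\R$ such that
\[|a(t)+At|\le C\rho\quad\text{for all }t\ge0,\]
and $A\ge m_\alpha$ by \eqref{eq:m}. Now \eqref{eq:sub} gives i), and $w=Y^\flat+At$ gives ii), both with $A$ in place of $\bar A$.

It remains to identify $A$. The upper relaxed limit of $w(t+k,x)$ as $k\to+\infty$ is a periodic sub-solution at level $A+\sigma$, so $\bar A\le A$. Conversely, let $w'$ be a periodic sub-solution at level $\lambda$. It is regular, so $w'-\lambda t$ lies below a solution $V$ with Lipschitz datum. Dividing \eqref{eq:sub} by $t$ and letting $t\to+\infty$, we get $\lambda\ge A$.
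\end{proof}

\section{Proof of Theorem~\ref{thm:nc}}\label{sec:nc}

In this section we assume (L) and \eqref{eq:compact}. We compare solutions at two different scales. The function $\bar F$ is the link between them.

\subsection{Truncated cell problems}

Let $y_L<0<y_R$, and let $f$ be defined on $\R\times[y_L,y_R]$. We say that $f$ is \emph{$c$ below $p=(p_L,p_R)$} if
\[f(0,y_\alpha)-f(0,0)\le p_\alpha y_\alpha-c\quad\text{for }\alpha=L,R.\]
We say that $f$ is \emph{$c$ above $p$} if these differences are at least $p_\alpha y_\alpha+c$.

\begin{proposition}[Reading $\bar F$ on a bounded interval]\label{prop:trunc}
Let $K\ge1$ and $0<\eta\le1$. There are numbers $c_j\ge\rho$, for $|j\eta|\le K$, with the following properties. Let $|p_\alpha|\le K$, and let $f$ be periodic and $K$-regular on $\R\times[y_L,y_R]$. If $H$ is independent of $t$, assume that $f$ is independent of $t$ and $K$-Lipschitz.
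\begin{enumerate}[\upshape a)]
\item If $f$ is a sub-solution at level $j\eta$ and is $c_j$ below $p$, then $\bar F(p)\le(j+1)\eta$.
\item If $f$ is a super-solution at level $(j+1)\eta$ and is $c_j$ above $p$, then $\bar F(p)\ge j\eta$.
\item We have $\sum_jc_j\le C(\rho\eta^{-1}+\eta^{-2})$. If $H$ is independent of $t$, then $\sum_jc_j\le C\rho\eta^{-1}$.
\end{enumerate}
The same numbers $c_j$ work when $H$ is replaced by $H_L$ or by $H_R$.
\end{proposition}

In both proofs we write $\lambda=j\eta$ and $f(x)=f(0,x)$. We describe the constructions on the right; those on the left are symmetric.

\begin{proof}[Proof for time-independent $H$]
Let $N(\mu)$ be the total number of solutions $q\in[-K,K]$ of the equations $H_L(0,q)=\mu$ and $H_R(0,q)=\mu$. By Banach's indicatrix theorem, $\int_\R N\,d\mu$ is the sum of the total variations of these two functions, so it is at most $4K\Lambda$. We can thus choose $\mu_j\in[j\eta,(j+1)\eta]$ with $\sum_jN(\mu_j)\le4K\Lambda/\eta$. Set
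\[c_j=2K\big(\rho+N(\mu_j)+2\big).\]
Then c) holds.

\medskip\noindent\textbf{Step 1: classes of lattice points.}
Let $f$ be as in a). For each integer $k\in[\rho,y_R)$, let $d_k$ be the upper right Dini derivative of $f$ at $k$. We claim that $H_R(0,d_k)\le\lambda$. Choose $h_i\downarrow0$ realizing $d_k$. A subsequence of $(f(k+h_iy)-f(k))/h_i$ converges to a sub-solution of $H_R(0,f_\infty')\le\lambda$ in $\{y>0\}$. The limit satisfies $f_\infty(y)\le d_ky$, with equality at $y=1$, and the claim follows.

The set $\{q\in[-K,K]:H_R(0,q)\le\mu_j\}$ has at most $N(\mu_j)+1$ components. We put $k$ and $k'$ in the same class if $d_k$ and $d_{k'}$ belong to the same component.

\medskip\noindent\textbf{Step 2: a block with small mean slope.}
Let $e(x)=f(x)-p_Rx$. There are $k<k'$ in the same class with $e(k')<e(k)$. Suppose not. Start at $\rho$, jump to the last integer of its class, then step to the next integer (or to $y_R$), and repeat. Jumps do not decrease $e$. There are at most $N(\mu_j)+1$ steps, and each decreases $e$ by at most $2K$. Hence $e(y_R)\ge e(0)-2K(\rho+N(\mu_j)+1)$, which contradicts the assumption in a).

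\medskip\noindent\textbf{Step 3: repeating the block.}
Keep $f$ for $x\le k'$, and continue it by repeating its derivative on $[k,k']$ periodically. The result is a sub-solution at level $\mu_j$. Indeed, let $q$ be the slope of a test function touching from above at a seam. Then $q\ge d_k$, and $q$ is at most the lower left Dini derivative of $f$ at $k'$. If $q\ge d_{k'}$, then $q$ is in the super-differential of $f$ at $k'$, so $H_R(0,q)\le\lambda$. Otherwise $q\in[d_k,d_{k'}]$, so $H_R(0,q)\le\mu_j$.

The new function has mean slope less than $p_R$ at $+\infty$. Doing the same on the left proves a).

For b), apply Steps 1--3 to $-f$ and $-H(x,-q)$; coercivity was not used in them. We obtain a global super-solution $\tilde f$ at level $\mu_j$ with $\tilde f-\Gamma_p\to+\infty$ as $|x|\to\infty$. If $w$ is any sub-solution admissible in the definition of $\bar F(p)$, then $w-\tilde f$ has a maximum. By (S2), the level of $w$ is at least $\mu_j$.
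\end{proof}

\begin{proof}[Proof for time-periodic $H$]
Take $c_j=M(\rho+1/\eta)$ and $\ell=M_1/\eta$, where $M_1$ is large and $M$ is much larger. By regularity, $y_R>\rho+\ell$. Recall that $\bar H_R$ is $\Lambda$-Lipschitz.

\medskip\noindent\textbf{Step 1: proof of a).}
We have $f(y_R)\le f(\rho)+p_R(y_R-\rho)-M/\eta$. It suffices to find a bounded $q\le p_R$ and $y\in[\rho+\ell,y_R]$ such that
\begin{equation}\label{eq:glue}
\bar H_R(q)\le\lambda+\tfrac34\eta,\qquad f(y)\le f(\rho)+q(y-\rho)-C_1,
\end{equation}
where $C_1$ is a large constant. Indeed, take $\sigma\le\eta/4$. Then a function $W=qx+v(t,x;q)+\text{const}$ is below $f$ near $x=\rho$ and above $f$ near $x=y$. We continue $f$ by $\max(f,W)$ on $[\rho,y]$ and by $W$ beyond $y$. This is a sub-solution at level $\lambda+\eta$.

If $\bar H_R(p_R)\le\lambda+\frac34\eta$, take $q=p_R$ and $y=y_R$. Otherwise let $a$ be the smallest number in $[-K-1,p_R]$ such that $\bar H_R\ge\lambda+\eta/2$ on $[a,p_R]$. Define a convex function $\phi$ with $\phi(\rho)=f(\rho)$ as follows. Its slope equals $a$ on $[\rho,\rho+\ell]$, then increases at the rate $\eta/(4C_*)$ until it reaches $p_R$, and is constant afterwards. Then
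\[\phi(y_R)\ge f(\rho)+p_R(y_R-\rho)-CM_1/\eta\ge f(y_R).\]
Lemma~\ref{lem:bar} gives $f(\rho+\ell)\le f(\rho)+a\ell+C$. Since $f$ is $K$-regular and $M_1$ is large, $a>-K-1$. Hence $\bar H_R(a)=\lambda+\eta/2$. Now \eqref{eq:glue} holds with $q=a+\eta/(4\Lambda)<p_R$ and $y=\rho+\ell$.

\medskip\noindent\textbf{Step 2: proof of b).}
Suppose that $w$ is a periodic sub-solution at level $\lambda$ with $\sup(w-\Gamma_p)<+\infty$. It is $C$-regular. If $q\ge p_R$ is bounded and $\bar H_R(q)>\lambda$, then
\begin{equation}\label{eq:w}
w(x)\le w(\rho)+q(x-\rho)+C\quad\text{for }x\ge\rho.
\end{equation}
To see this, apply Lemma~\ref{lem:bar} on $[\rho,x_2]$ with an affine function of slope slightly larger than $q$, and let $x_2\to+\infty$.

We claim that $(f-w)(y)\ge(f-w)(\rho)+C_1$ for some $y\in(\rho,y_R]$. If $\bar H_R(p_R)\ge\lambda+\eta/4$, use \eqref{eq:w} with $q=p_R$ and $y=y_R$. Otherwise let $b$ be the first number larger than $p_R$ with $\bar H_R(b)=\lambda+\eta/2$; it is bounded by coercivity. Use a concave barrier as in Step 1, with slope $b$ on $[\rho,\rho+\ell]$ and final slope $p_R$. Lemma~\ref{lem:bar} gives $f(\rho+\ell)\ge f(\rho)+b\ell-C$. The claim follows from \eqref{eq:w} with $q=b-\eta/(4\Lambda)>p_R$ and $y=\rho+\ell$.

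The same holds on the left. Since $C_1$ exceeds the oscillations in time, $w-f$ has an interior maximum. This contradicts (S2).
\end{proof}

\subsection{Comparison between two scales}

\begin{proposition}[Two-scale estimate]\label{prop:two}
Let $U$ and $V$ solve \eqref{eq:eps} with the same datum and with parameters $\eps_1,\eps_2\le1$. For $0<\eta\le1$ and $T\ge0$,
\[U(T,\cdot)-V(T,\cdot)\le C(\rho\eta^{-2}+\eta^{-3})+7\eta T.\]
If $H$ is independent of $t$, the term $\eta^{-3}$ can be omitted.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reg}, $|U(X)-U(Y)|\le K(\eps_1+|X-Y|)$, and similarly for $V$. Apply Proposition~\ref{prop:trunc} with a constant $K_1$ that is large in terms of $K$. Set $c_j=\rho$ for $|j\eta|>K_1$.

\medskip\noindent\textbf{Step 1: a penalization adapted to the level.}
Let $b_j=\sum_{|i-j|\le5}c_i$, and let $M$ be a large constant fixed in Step 3. Define a convex function $\psi\in C^{1,1}(\R)$ by $\psi(0)=\psi'(0)=0$ and
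\[\psi''=\frac{\eta^2}{Mb_j}\quad\text{where }-\psi'\in(j\eta,(j+1)\eta).\]
The slope crosses the $j$-th window over a length $Mb_j/\eta$. Hence $\{|\psi'|\le K_1\}\subset[-D,D]$, where
\[D=C\eta^{-1}\sum_{|j\eta|\le K_1}c_j.\]
By Proposition~\ref{prop:trunc}~c), it suffices to prove $U(T,\cdot)-V(T,\cdot)\le CD+7\eta T$.

Let $\chi(s)=7\eta s+\nu(s-T)_+^2$ with $2\nu=\inf\psi''>0$, and let $0<\gamma\le\eta/(2\Lambda)$. The function
\[U(t,x)-V(s,x)-\psi(t-s)-\chi(s)-\gamma|x|\qquad(t,s\ge0,\ x\in\R)\]
attains its maximum at some $(t_0,s_0,x_0)$. Put $\lambda=-\psi'(t_0-s_0)$. Moving $t_0$ by one unit shows that $|\lambda|\le2K+1$, so $|t_0-s_0|\le D$.

If $\min(t_0,s_0)\le D$, the maximum is at most $CD$. Taking $t=s=T$ and letting $\gamma\to0$ then gives the result. We assume $t_0,s_0>D$ and derive a contradiction. Moving both times by one unit shows that $\chi'(s_0)\le4K+1$.

\medskip\noindent\textbf{Step 2: localization in time.}
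Let $j\eta\le\lambda\le(j+1)\eta$, and set
\[c=c_{j+2}+c_{j+4},\qquad r=Mc/\eta\le D,\qquad\delta=r/\eta.\]
Since $b_{j-1},b_j,b_{j+1}\ge c$, we have $\psi''\le1/\delta$ within distance $r$ of $t_0-s_0$. Also $\chi''\le1/\delta$. For $|t-t_0|\le r/2$ and $|s-s_0|\le r/2$, define
\begin{align*}
\tilde U(t,x)&=U(t,x)+\lambda t-3(t-t_0)^2/\delta,\\
\tilde V(s,x)&=V(s,x)+(\lambda+\chi'(s_0))s+3(s-s_0)^2/\delta+\gamma|x|+\gamma|x-x_0|.
\end{align*}
Subtract constants so that $\tilde U(t_0,x_0)=\tilde V(s_0,x_0)=0$. Maximality and Taylor's formula give
\begin{equation}\label{eq:gap}
\tilde V(s,x)-\tilde U(t,x)\ge\frac{(t-t_0)^2+(s-s_0)^2}{\delta}+\gamma|x-x_0|.
\end{equation}
Now let
\begin{align*}
f(t,x)&=\max\{\tilde U(t',x):t'\in t+\eps_1\Z,\ |t'-t_0|\le r/2\},\\
g(s,x)&=\min\{\tilde V(s',x):s'\in s+\eps_2\Z,\ |s'-s_0|\le r/2\}.
\end{align*}
If $H$ is independent of $t$, take these extrema over the whole time windows instead. After rescaling by $\eps_1$ and $\eps_2$ respectively, $f$ and $g$ are periodic and have the regularity required in Proposition~\ref{prop:trunc}, with a constant depending only on $K$.

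Put $\bar f=\max_tf$, $\underline g=\min_sg$ and $d=\underline g-\bar f$. These are continuous regular functions of $x$. By \eqref{eq:gap}, $d(x_0)=0$ and $d(x)\ge\gamma|x-x_0|$.

\medskip\noindent\textbf{Step 3: choice of an interval.}
Let $M_1$ be large in terms of $K$. We distinguish two cases.
\begin{itemize}
\item If $d>M_1c$ on $[-\rho,\rho]$, let $z=x_0$. Let $(y_L,y_R)$ be the component of $\{d<M_1c\}$ containing $z$. It avoids $[-\rho,\rho]$.
\item Otherwise $d(0)\le(M_1+C)c$, because $c\ge\rho$. Let $z=0$, and let $(y_L,y_R)$ be the component of $\{d<d(0)+M_1c\}$ containing $z$.
\end{itemize}
In both cases $d(y_\alpha)-d(z)=M_1c$, and $d\le M_2c$ on $[y_L,y_R]$, where $M_2$ depends only on $K$.

For $x$ in this interval, \eqref{eq:gap} shows that every maximizer $t'$ in the definition of $f$ satisfies
\[(t'-t_0)^2\le(M_2+C)c\delta=(M_2+C)r^2/M.\]
We fix $M$ so that $|t'-t_0|\le r/6$, and likewise for $s'$. These times are interior to the windows, and the quadratic terms have derivative at most $\eta$ there. Hence, in $\R\times(y_L,y_R)$,
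\begin{itemize}
\item $f$ is a sub-solution, at scale $\eps_1$, at level $\lambda+\eta\le(j+2)\eta$;
\item $g$ is a super-solution, at scale $\eps_2$, at level $\lambda+6\eta-2\Lambda\gamma\ge(j+5)\eta$.
\end{itemize}

\medskip\noindent\textbf{Step 4: conclusion.}
Let $p_\alpha$ be the slope of the chord of $(\bar f+\underline g)/2$ between $z$ and $y_\alpha$. It is bounded in terms of $K$, and
\begin{align*}
\bar f(y_\alpha)-\bar f(z)&=p_\alpha(y_\alpha-z)-M_1c/2,\\
\underline g(y_\alpha)-\underline g(z)&=p_\alpha(y_\alpha-z)+M_1c/2.
\end{align*}
Rescaling to unit period only increases these margins. In the second case of Step 3, $f$ is thus $c$ below $p$ and $g$ is $c$ above $p$. Proposition~\ref{prop:trunc} gives
\[(j+4)\eta\le\bar F(p)\le(j+3)\eta,\]
which is absurd. In the first case, the Hamiltonian equals a single $H_\alpha$ on the interval. We translate $f$ and $g$ by the points of $\eps_1\Z$ and $\eps_2\Z$ nearest to $z$, which changes the margins by $O(1)$. The same contradiction follows, with the function $\bar F$ associated with $H_\alpha$.
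\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Let $\eps'\le\eps$ and rescale so that $\eps=1$. Apply Proposition~\ref{prop:two} in both orders, with
\[\eta=\min\big(1,(\rho/t)^{1/3}+t^{-1/4}\big).\]
If $H$ is independent of $t$, omit $t^{-1/4}$. Undoing the reductions of Section~\ref{sec:fl}, we find that $|u^\eps-u^{\eps'}|$ satisfies the bound of the theorem for the original $H$. Since $\theta(\rho)\to0$, the family $u^\eps$ converges. Its limit $u^0$ satisfies the same bound and is Lipschitz continuous. It solves \eqref{eq:eff} for $x\ne0$ by Evans' perturbed test function argument; the proof in \cite[Appendix]{gim} does not use convexity.

Let $u^0-\varphi$ have a local maximum at $(t_0,0)$. Set $\lambda=-\varphi_t(t_0,0)$ and $p=(\varphi_x(t_0,0^-),\varphi_x(t_0,0^+))$. Fix $\eta>0$, and $\rho$ with $\theta(\rho)\le\eta$. Choose $r$ small, and then $y$ much smaller than $\eta r$. For $|x|\le y$, define
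\[f(t,x)=\max\{u^\eps(t',x)+\lambda(t'-t_0)-\eta|t'-t_0|:t'\in t+\eps\Z,\ |t'-t_0|\le r\},\]
using the whole time window if $H$ is independent of $t$. For small $\eps$, the maximum is not attained at the ends of the window. So $f$ is a sub-solution at level $\lambda+2\eta$ for the truncated Hamiltonian. Moreover
\[f(0,\pm y)-f(0,0)\le\Gamma_p(\pm y)+\eta y+o(1)\quad\text{as }\eps\to0.\]
After rescaling, $f$ is $\eta y/(2\eps)$ below $p'=(p_L-2\eta,p_R+2\eta)$. For small $\eps$, Proposition~\ref{prop:trunc}~a) gives $\bar F(p')\le\lambda+5\eta$. Letting $\eta\to0$, we obtain $\varphi_t+\bar F(p)\le0$. The super-solution inequality follows in the same way from Proposition~\ref{prop:trunc}~b).
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

In each example, $U$ denotes the solution in the fast variables, that is, with $\eps=1$.

\begin{proof}[Proof of {\upshape i)}]
Constants are sub-solutions and $\min\bar H_\alpha=0$, so $\bar A=0$ and $u^0=0$. Let $r$ solve $\eps r=V(r)$. The function $(tV(r)-|x|)_+$ is a sub-solution for $t<1/\eps$. Hence $u^\eps(1,0)\ge\eps r$. On the other hand $\theta=V$, so the infimum in the statement is at most $2\eps\max(r,1)$. Finally, $r$ is bounded away from $0$ for $\eps\le1$.
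\end{proof}

\begin{proof}[Proof of {\upshape ii)}]
\textbf{Step 1: the Hamiltonian.}
Let $\gamma=1/(8\pi)$ and $\Phi(x)=2\gamma\cos2\pi x$, so that $|\Phi'|\le1/2$. Let $Z$ be $1$-Lipschitz and supported in $[0,1/2]$. Let $h(x,\cdot)$ be the inverse of the increasing function $\lambda\mapsto\lambda+\Phi'(x)Z(\lambda)$, and set
\[H(x,p)=\max\big(h(x,p),-p-2\big).\]
Then (L) holds, and so does (B-i) with $p^0_\alpha=-1$. For $\lambda\ge-1$,
\[S_\lambda(t,x)=\lambda(x-t)+\Phi(x)Z(\lambda)\]
is a solution. Hence $\bar H_\alpha(p)=p$ for $p\ge-1$, and $\bar A\le0$. It follows that $u^0=(x-t)_+$, so $u^0(1,1)=0$.

\medskip\noindent\textbf{Step 2: a rising sub-solution.}
Suppose that $Z(\lambda_j)=(-1)^js/2$ at points $\lambda_j=\lambda_0+js\in[0,1/2]$, for $|j|\le J$, with $J$ large. Put $T=J^2/2+1/4$. Let $e_j(x)$ be a point of $j/2+\Z$ nearest to $\min(x,T)$. Define
\[V_j=S_{\lambda_j}+\gamma s\,(e_j(x)-j^2),\qquad V=\max\Big(S_{\lambda_{-J}},S_{\lambda_J},\max_{|j|\le J}V_j\Big).\]
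We have $V_{\pm J}<S_{\lambda_{\pm J}}$ everywhere. For $|j|<J$, the function $V_j$ jumps only at points $x=k/2$ with $k-j$ odd. At such a point $e_{j\pm1}=k/2$ and $e_j\le k/2+1/2$. Both one-sided values of $V_j$ therefore satisfy
\[V_j-\tfrac12(V_{j-1}+V_{j+1})\le\gamma s\,(-2+\tfrac12+1)<0.\]
So $V$ is locally a maximum of smooth solutions, and is a sub-solution. Also $V(0,x)\le x_++s$. By comparison,
\[U(T,T)\ge V_0(T,T)-s\ge\gamma sT/2.\]
With $\eps=1/T$ and $d=Js$, this gives $u^\eps(1,1)\ge\gamma d\sqrt\eps/4$.

\medskip\noindent\textbf{Step 3: conclusion.}
Fix disjoint intervals of lengths $4d_k$ in $[0,1/2]$. Place such a pattern at the centre of the $k$-th interval, with $Js=d_k$, and let $Z$ vanish at its ends. It suffices to take $J=J_k\to+\infty$ so fast that $\varpi(\eps)\le\gamma d_k/4$.
\end{proof}

The last example is a ratchet. Near the defect, the oscillating equation builds a thick layer that the effective equation does not see. An incoming wave regularly converts the height of this layer into a permanent gain.

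\begin{proof}[Proof of {\upshape iii)}]
\textbf{Step 1: a model Hamiltonian.}
Let $n\ge16$ be a multiple of $4$. Let $h$ be the piecewise affine function through the points
\[(-4,0),\quad(0,0),\quad(1,1),\quad(3,-1),\quad(4,0).\]
It is concave on $[0,3]$, and $h(p)=2-p$ on $[1,3]$. Let $\chi$ be $1$-Lipschitz, with values in $[0,1]$, equal to $1$ on $[-2,-1]$ and to $0$ outside $(-3,0)$. For $|p|\le4$, set
\[H_R(x,p)=h(p)-\tfrac1n\chi(p)\cos^2\big(\pi(np-x)\big),\qquad H_L(p)=-\tfrac1n\min(1,4-|p|).\]
Let $H^n=H_L$ for $x\le0$ and $H^n=H_R$ for $x\ge1$, with linear interpolation in between. The functions $H^n$ are Lipschitz continuous uniformly in $n$, and $H^n(x,\pm4)=0$.

The values for $|p|>4$ do not matter, because the bound $|U_x|\le4$ is propagated. Indeed, by (S2) the functions $z=4x\mp U$ satisfy \eqref{eq:z} with $\kappa=0$. The two-point argument of Lemma~\ref{lem:cor}, with the usual penalizations in time and at infinity, shows that they remain non-decreasing in $x$.

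We also have
\begin{equation}\label{eq:hbar}
\bar H_R\ge h\quad\text{on }[-4,4].
\end{equation}
This is clear outside $(-3,0)$. For $p\in(-3,0)$, let $\vartheta'(x)=\med(-3,(x+\frac12)/n,0)$, so that $H_R(x,\vartheta'(x))=0$. If $v$ is a corrector for the slope $p$, then $px+v-\vartheta$ has a maximum. Hence $\bar H_R(p)\ge0$.

Let $W=n^2/4$ and $t_k=kn^2$. Define
\[\zeta(t)=\big(W-\operatorname{dist}(t,n^2\Z)\big)_+,\qquad\phi(t,x)=2x+\zeta(t+x).\]
Then $\phi_x\in[1,3]$ and $\phi_t+h(\phi_x)=0$ almost everywhere. Take the datum $u_0=\min(\phi(0,x),3x)$ for $x\ge0$, and $u_0=0$ for $x\le0$. Let $u^0$ be the homogenized solution with this datum.

\medskip\noindent\textbf{Step 2: lower bound on $U$.}
Let $a_k=k(n-4)$, and let $g(t)=a_k+(t-t_k)/n$ on $[t_k,t_{k+1}]$. Let $\beta(x)=0$ for $x\le0$ and $\beta(x)=-2x+x^2/(2n)$ for $0\le x\le n$. On this time interval, consider three functions.
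\begin{itemize}
\item The constant $a_k$. It is a sub-solution, since $H^n(x,0)\le0$.
\item The function $g(t)+\beta(x)$, for $x<n$. It is a sub-solution, since $H^n(x,\beta'(x))=-1/n$ and $H^n(0,p)=-1/n$ for $p\in[-2,0]$. Near $x=n$ it is smaller than $a_k$.
\item The function $\min(\phi,\,g(t)+3x-6)$, for $x>1$. It is a sub-solution, since $H^n=2-p$ there for $p\in[1,3]$. Near $x=1$ it is smaller than $g+\beta$.
\end{itemize}
Their maximum $\Psi_k$ is therefore a Lipschitz sub-solution in $(t_k,t_{k+1})\times\R$. We have $\Psi_0(0,\cdot)\le u_0$.

Suppose that $a_{k+1}\le W$. At time $t_{k+1}$ we have $g=a_{k+1}+4$, and $\phi\ge W$ for $x\ge0$. So the second function is at least $a_{k+1}$ for $x\le2$, and the third is at least $a_{k+1}$ for $x\ge2$. It follows that $\Psi_{k+1}\le\Psi_k$ at time $t_{k+1}$. By induction and comparison,
\begin{equation}\label{eq:low}
U(t_k,0)\ge k(n-4)\quad\text{for }k\le n/4.
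\end{equation}

\medskip\noindent\textbf{Step 3: upper bound on $u^0$.}
Since $H_L\ge-1/n$, the function $u^0(t,0)-t/n$ is non-increasing. Set
\[G(t)=\tfrac1n\big|\{s\in[0,t]:\zeta(s)>0\}\big|,\qquad\bar u=\max(G,\phi)\quad(x\ge0).\]
The quantity $f_t+h(f_x)$ is non-negative for $f=G$ and for $f=\phi$, and $h$ is concave on $[0,3]$. By \eqref{eq:hbar}, $\bar u$ is a super-solution for $\bar H_R$ in $\{x>0\}$.

We show that $u^0\le\bar u$ and $u^0(t,0)\le G(t)$, successively on the intervals where $\zeta>0$ and where $\zeta=0$. Both inequalities hold at $t=0$.
\begin{itemize}
\item Where $\zeta>0$, we have $G'=1/n$. So $u^0(t,0)\le G(t)$ persists, and comparison with Dirichlet data gives $u^0\le\bar u$.
\item Where $\zeta=0$, the function $\bar u$ equals the constant $G>0$ near $x=0$. Since $\bar H_R\ge0$ on $[-4,0]$, it is a super-solution up to $x=0$ for all slopes that $u^0$ can take. Comparison with a state constraint \cite{soner} gives $u^0\le\bar u$, and in particular $u^0(t,0)\le G(t)$.
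\end{itemize}
Thus $u^0(t_k,0)\le2Wk/n=kn/2$. Taking $k=n/4$ and using \eqref{eq:low}, we obtain
\begin{equation}\label{eq:ratchet}
(U-u^0)(T,0)\ge n^2/16\quad\text{at time }T=n^3/4.
\end{equation}

\medskip\noindent\textbf{Step 4: a single Hamiltonian.}
Fix disjoint intervals $[p_i-4d_i,p_i+4d_i]\subset[0,1]$. On the $i$-th one, set
\[H(x,p)=d_iH^{n_i}\big(x,(p-p_i)/d_i\big).\]
For all other $p$, set $H(x,p)=\operatorname{dist}(p,[0,1])$. This Hamiltonian satisfies (A0)--(A3), (A5) and (L), with $\theta(1)=0$. The datum $p_ix+d_iu_0$ is $1$-Lipschitz, and the corresponding solution is $p_ix+d_iU$. Rescale with $\eps=4/n_i^3$. By \eqref{eq:ratchet}, the error at $(1,0)$ is at least $d_i\eps^{1/3}/7$. It remains to take $n_i\to+\infty$ so fast that $\varpi(\eps)\le d_i/7$.
\end{proof}

\appendix

\section{Proofs of two technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $U$ be the solution. The barriers $u_0\pm Ct$ and time periodicity give $|U(t+k,x)-U(t,x)|\le Ck$ for integers $k\ge0$. Since $H$ is bounded below, $U-Ct$ is non-increasing in time. Together these give $|U(t,x)-U(s,x)|\le C(1+|t-s|)$.

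For $t\le1$, regularity in space follows from the barriers. For $t\ge1$, set
\[m(x)=\max_{|s-t|\le1}\big(U(s,x)-C_1(s-t)^2\big).\]
If $C_1$ is large, the maximum is attained for $|s-t|<1$. A test function touching $m$ from above then satisfies $H(s,x,\varphi')\le2C_1$ for some $s$. By coercivity $m$ is Lipschitz continuous, and $|m-U(t,\cdot)|\le C$.

The same proof applies to periodic sub-solutions. If $H$ is independent of $t$, the first inequality holds for all real $k\ge0$, and coercivity gives the Lipschitz bound in space.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $\phi(t)$ touch $f(\cdot,x_0)$ strictly from above. Test $f$ with $\phi(t)+(x-x_0)^2/\nu$ and use $G(x,p)\ge G(x,0)$. Letting $\nu\to0$ gives $\phi'+m\le0$. This proves the first assertion. It also shows that $f(t,x_0)$ is a sub-solution for every $x$.

Now replace $f$ by $f(t,x_0)$ for $x<x_0$; the other side is symmetric. Let $\varphi$ touch the new function strictly from above at $(t_0,x_0)$. Then $\varphi_x\le0$ at this point. If $\varphi_x=0$, the first assertion gives the required inequality. If $\varphi_x<0$, maximize $f-\varphi-\nu/(x-x_0)$ over $x>x_0$. The maximum points tend to $(t_0,x_0)$ as $\nu\to0$, and at these points
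\[\varphi_t+G(x,\varphi_x)\le\varphi_t+G\Big(x,\varphi_x-\frac{\nu}{(x-x_0)^2}\Big)\le0.\]
We conclude by letting $\nu\to0$.
\end{proof}

\end{document}
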